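# Magic angles from an index count, and band squeezing from an ODE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Becker–Embree–Wittsten–Zworski spectral characterization of magic angles in the chiral model of twisted bilayer graphene. The proof works at one fixed coupling constant and uses only Fourier series and basic Fredholm theory. The same argument gives the Wronskian criterion for flat bands. We also prove their theorem on exponential squeezing of bands, replacing analytic microlocal analysis by one application of Gronwall's inequality. For completeness, we derive their trace formula.

## 1. The theorems

Let $\omega=e^{2\pi i/3}$ and
$$\Gamma=4\pi i(\omega\mathbb Z+\omega^2\mathbb Z),\qquad \Gamma^*=\tfrac1{\sqrt3}(\omega\mathbb Z+\omega^2\mathbb Z),\qquad \mathbb T=\mathbb C/\Gamma .$$
Put $D_0=2D_{\bar z}=-2i\partial_{\bar z}$. For $U\in C^\infty(\mathbb T)$ and $\alpha,k\in\mathbb C$, define
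$$V(z)=\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix},\qquad D(\alpha)=D_0+\alpha V,\qquad H_k(\alpha)=\begin{pmatrix}0&D(\alpha)^*-\bar k\\D(\alpha)-k&0\end{pmatrix}.$$
These differential operators act in $L^2(\mathbb T)$ with domain $H^1(\mathbb T)$. For $k\notin\Gamma^*$, define the compact operator
$$T_k=(D_0-k)^{-1}V.$$

The symmetries of the model are
$$U(\omega z)=\omega U(z),\tag{R}$$
$$U(z+\gamma_\ell)=\bar\omega U(z),\qquad \gamma_\ell=\tfrac43\pi i\omega^\ell,\quad \ell=1,2.\tag{T}$$
The standard example is $U_{\rm BM}(z)=\sum_{j=0}^2\omega^je^{(z\bar\omega^j-\bar z\omega^j)/2}$.

The main result of Becker, Embree, Wittsten and Zworski [1] is the following spectral characterization. It is stated there under both (R) and (T).

**Theorem A** ([1, Theorem 2]). *Assume* (R). *The spectrum of $T_k$ is independent of $k\notin\Gamma^*$, and for $\alpha\in\mathbb C\setminus\{0\}$ the following are equivalent:*

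1. $1/\alpha\in\operatorname{Spec}T_k$;
2. $\operatorname{Spec}D(\alpha)=\mathbb C$;
3. $0\in\operatorname{Spec}H_k(\alpha)$ *for every* $k\in\mathbb C$.

*If they fail, then $\operatorname{Spec}D(\alpha)=\Gamma^*$.*

Let $\mathcal A$ be the set of $\alpha$ satisfying these conditions. We also prove the remaining numbered theorems of [1].

Write $\mathbf e=(1,0)^t$ and $\mathscr Eu(z)=(-u_2(-z),u_1(-z))^t$. Let $S$ be the space called $L^2_{\rho_{1,0}}$ in [1]:
$$S=\{u\in L^2(\mathbb T;\mathbb C^2):\ u(\omega z)=u(z),\ \ u(z+\gamma_\ell)=\operatorname{diag}(1,\omega)u(z),\ \ell=1,2\}.$$

**Theorem B** ([1, Theorem 1]). *Assume* (R) *and* (T). *There is an entire family $\alpha\mapsto u(\alpha)$ of nonzero elements of $S\cap C^\infty$ with $D(\alpha)u(\alpha)=0$ and $u(0)=\mathbf e$. Every continuous family of solutions in $S$, over $\mathbb R$ or $\mathbb C$, is a scalar function times this one. The Wronskian*
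$$f(\alpha)=\det[u(\alpha),\mathscr Eu(\alpha)]$$
*is independent of $z$, entire in $\alpha$, and vanishes exactly on $\mathcal A$.*

Let $E_0(k,\alpha)\le E_1(k,\alpha)\le\cdots$ be the singular values of $D(\alpha)-k$. Together with $E_{-j-1}=-E_j$, they are the eigenvalues of $H_k(\alpha)$.

**Theorem C** ([1, Theorems 4 and 5]). *Suppose that $U$ is real analytic near $0$ and $U(z)=az+O(|z|^2)$ with $\operatorname{Re}a\ne0$. Then there are $C,c>0$ such that*
$$E_j(k,\alpha)\le C\,3^je^{-c\alpha}\qquad\text{for all } j\ge0,\ k\in\mathbb C,\ \alpha>0.$$
*In particular, $|E_j(k,\alpha)|\le Ce^{-c\alpha/2}$ whenever $|j|\le c\alpha/(2\log3)$.*

Condition (R) forces $U(z)=az+O(|z|^2)$. The potentials in [1, Theorem 5] are real analytic and satisfy (R), and the nondegeneracy condition there is exactly $\operatorname{Re}a\ne0$. For $U_{\rm BM}$ we have $a=3/2$.

**Theorem D** ([1, Theorem 3]). *For $U=U_{\rm BM}$ we have $\sum_{\alpha\in\mathcal A}\alpha^{-4}=72\pi/\sqrt3$, where $\alpha$ is counted with the algebraic multiplicity of $1/\alpha$ as an eigenvalue of $T_k$.*

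## 2. Earlier proofs and what is new

**Theorem A.** The proof in [1] has two stages. First, zero modes of $D(\alpha)$ are found by decomposing $L^2$ under a Heisenberg group of order 27 and using the symmetry of the spectrum of $H_0(\alpha)$. Second, the eigenvalues of the non-normal operator $D(\alpha)$ and their multiplicities are continued from $\alpha=0$ through the complement of a discrete set.

Becker, Humbert and Zworski [2, §2] streamline this and allow more general potentials. Galkowski and Zworski [3] give a short abstract form of the second stage, using Gohberg–Sigal multiplicities and an open-and-closed argument. A similar argument is used for a scalar model in [4]. These are the simplest earlier proofs I know.

The proof in §3 eliminates the second stage and replaces the first by a one-paragraph index count. It needs no representation theory, eigenvalue perturbation theory or algebraic multiplicities. It applies unchanged to $n\times n$ potentials with only the rotational symmetry.

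**Theorem B.** The criterion is due to Tarnopolsky, Kruchkov and Vishwanath [5], with rigorous treatments in [1, 6] and an entire family $u(\alpha)$ in [2]. The standard proof finds a zero of $u$ at a stacking point and uses it to cancel the pole of a quotient of theta functions.

Our proof of Theorem A borrows three ideas from this line of work:

- A matrix of zero modes is an integrating factor [1, Proposition 3.3].
- A vanishing Wronskian gives a superposition of zero modes that has a zero. See [7, Appendix D] and [8, Appendix C].
- A zero mode with a zero generates a flat band [5]. The theta quotient used for this is a Green function; see [1, §3.2] and [9, §6].

The new point is that these ideas and the index count already prove the spectral characterization, so that Theorems A and B follow from one proposition. We use the Green function only as a distributional Fourier series. This removes the theta functions, the stacking points and the local division of $u$ by $z-z_0$.

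**Theorem C.** The only earlier proof I know is that of [1]. It reduces to a scalar operator and invokes the exponentially accurate quasimodes of Dencker, Sjöstrand and Zworski [10], which rest on analytic microlocal analysis. It then places many almost orthogonal quasimodes on a grid.

In §5 we instead construct one exact local solution and multiply it by polynomials. The construction treats $\bar z$ as an independent variable and integrates an ODE in the direction in which the desired solution dominates. That last device is classical in complex WKB theory [11, Chapter 6].

**Theorem D** is included for completeness. The reduction to a lattice sum follows [1], and we evaluate the sum by parts. More general trace formulas are in [12, 13].

## 3. Proof of Theorem A

Put $e_k(z)=e^{i\operatorname{Re}(z\bar k)}$, so that $D_0e_k=ke_k$. With area normalized to $1$, the functions $e_p$, $p\in\Gamma^*$, form an orthonormal basis of $L^2(\mathbb T)$.

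Hence $\operatorname{Spec}D_0=\Gamma^*$, and $D_0-k:H^1\to L^2$ is Fredholm of index $0$. For $D=D_0+M$, with $M$ a smooth square matrix, we get two standard facts.

**(F1)** Multiplication by $M$ is compact from $H^1$ to $L^2$, so $D-k$ has index $0$. Thus $\ker(D-k)$ and $\ker(D-k)^*$ have the same dimension, which is positive exactly when $k\in\operatorname{Spec}D$.

**(F2)** Distributional solutions of $(D-k)v=0$ are smooth. Indeed, $v\in H^s$ gives $D_0v\in H^s$, and hence $v\in H^{s+1}$.

**Proposition 1.** *Let $M\in C^\infty(\mathbb T;\mathbb C^{n\times n})$ satisfy $M(\omega z)=\omega M(z)$, and let $D=D_0+M$. Then $\dim\ker D\ge n$. If the columns of $\Phi$ are any $n$ linearly independent elements of $\ker D$, then*
$$\operatorname{Spec}D=\begin{cases}\Gamma^*&\text{if }\det\Phi\text{ has no zero on }\mathbb T,\\ \mathbb C&\text{otherwise.}\end{cases}$$

*Proof.* **Step 1: the kernel.** Consider the spaces of $\mathbb C^n$-valued functions
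$$X=\{u\in H^1:u(\omega z)=u(z)\},\qquad Y=\{v\in L^2:v(\omega z)=\omega v(z)\}.$$
On Fourier coefficients, these conditions read $\hat u(\omega p)=\hat u(p)$ and $\hat v(\omega p)=\omega\hat v(p)$. The second forces $\hat v(0)=0$. Since $D_0$ multiplies $\hat u(p)$ by $p$, it maps $X$ onto $Y$, and its kernel is the space $\mathbb C^n$ of constants. So $D_0:X\to Y$ has index $n$. Multiplication by $M$ maps $X$ compactly into $Y$. Therefore $D:X\to Y$ also has index $n$, and $\dim\ker D\ge n$.

**Step 2: $\det\Phi$ has no zero.** Multiplication by $\Phi$ is then invertible on $L^2$ and on $H^1$. Since $D(\Phi v)=\Phi D_0v$, the operator $D$ is similar to $D_0$. Hence $\operatorname{Spec}D=\Gamma^*$.

**Step 3: $\det\Phi(z_0)=0$.** Some nontrivial constant linear combination $u$ of the columns vanishes at $z_0$. Thus $Du=0$, $u\not\equiv0$ and $u(z_0)=0$. For $k\notin\Gamma^*$, the distribution
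$$G_k(z)=\sum_{p\in\Gamma^*}\frac{e_p(z-z_0)}{p-k}$$
satisfies $(D_0-k)G_k=\delta_{z_0}$. Since $u$ is smooth, the Leibniz rule gives
$$(D-k)(G_ku)=u(z_0)\,\delta_{z_0}+G_k\,Du=0 .$$
By (F2), $k$ is an eigenvalue of $D$ whenever $G_ku\ne0$. Now
$$\langle G_ku,u\rangle=\sum_{p\in\Gamma^*}\frac{c_p}{p-k},\qquad c_p=\int_{\mathbb T}e_p(z-z_0)\,|u(z)|^2 .$$
The $c_p$ are absolutely summable and $c_0>0$. So this is a meromorphic function of $k$ with a pole at $0$, and its zeros are isolated. The eigenvalues of $D$ are therefore dense in $\mathbb C$. The spectrum is closed, so it equals $\mathbb C$. ∎

*Proof of Theorem A.* By Proposition 1, $\operatorname{Spec}D(\alpha)$ is either $\Gamma^*$ or $\mathbb C$. For $k\notin\Gamma^*$ we have
$$D(\alpha)-k=(D_0-k)(I+\alpha T_k),$$
and conjugation by $\operatorname{diag}(1,-1)$ turns $T_k$ into $-T_k$. As $T_k$ is compact with range in $H^1$, it follows that
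$$1/\alpha\in\operatorname{Spec}T_k\iff\ker(I+\alpha T_k)\ne0\iff k\in\operatorname{Spec}D(\alpha)\iff\operatorname{Spec}D(\alpha)=\mathbb C .$$
This proves (1)⇔(2). The last condition does not involve $k$, and $0\in\operatorname{Spec}T_k$ by compactness. So $\operatorname{Spec}T_k$ is independent of $k$. Finally, (2)⇔(3) follows from (F1). ∎

## 4. Proof of Theorem B

**The family.** Define the Fourier multiplier $R$ by $Re_0=0$ and $Re_p=e_p/p$ for $p\ne0$. It commutes with translations. By Step 1, it maps $Y$ to $X$, and $D_0R=I$ on $Y$. By (R) and (T), the compact operator $K=RV$ therefore preserves $S$, and
$$D(\alpha)u=D_0(I+\alpha K)u\qquad(u\in S).$$
The constants in $S$ are the multiples of $\mathbf e$. Thus, for $u\in S$,
$$D(\alpha)u=0\iff(I+\alpha K)u\in\mathbb C\mathbf e.\tag{1}$$

Since $K$ is compact, $(I+\alpha K)^{-1}\mathbf e$ is a meromorphic $S$-valued function of $\alpha$. (Its Taylor series is the perturbation series of [5, 6].) It has no zeros, because $I+\alpha K$ maps it to $\mathbf e$. By Weierstrass's theorem, there is an entire function $g$ with $g(0)=1$ whose zeros are exactly the poles of this function, with the same orders. Then
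$$u(\alpha)=g(\alpha)(I+\alpha K)^{-1}\mathbf e$$
is entire and never zero, satisfies $u(0)=\mathbf e$, and solves (1). Iterating the identity $u=g\mathbf e-\alpha Ku$ shows that it is entire with values in every $H^s$.

Outside a discrete set of $\alpha$, the operator $I+\alpha K$ is invertible, so the solutions of (1) form the line $\mathbb Cu(\alpha)$. Any continuous family of solutions in $S$ therefore lies in this line for every $\alpha$.

**The criterion.** A direct computation gives $D(\alpha)\mathscr E=-\mathscr ED(\alpha)$, so $\mathscr Eu\in\ker D(\alpha)$. The functions $u$ and $\mathscr Eu$ are eigenvectors of
$$v\mapsto\operatorname{diag}(1,\bar\omega)\,v(\cdot+\gamma_1)$$
with eigenvalues $1$ and $\bar\omega$, so they are linearly independent. Their Wronskian satisfies $D_0f=-\alpha(\operatorname{tr}V)f=0$, so it is constant in $z$. It is entire in $\alpha$ because $u$ is. Proposition 1 with $\Phi=[u,\mathscr Eu]$ now shows that $f(\alpha)=0$ exactly when $\operatorname{Spec}D(\alpha)=\mathbb C$. ∎

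## 5. Proof of Theorem C

**Lemma 2.** *Under the assumptions of Theorem C, there are $z_0\in\mathbb C$ and $\rho,b,C>0$ with the following property. For every $\alpha>0$, the equation $D(\alpha)u=0$ has a smooth solution on the disc $|z-z_0|<\rho$ satisfying*
$$C^{-1}e^{-3b\alpha|z-z_0|^2}\le|u(z)|\le Ce^{-b\alpha|z-z_0|^2}.\tag{2}$$

*Proof.* **The point.** The equation is $\partial_{\bar z}u=\alpha Au$, where $A=V/(2i)$. The eigenvalues of $A$ are $\pm\lambda$, with
$$\lambda^2=Q:=-\tfrac14U(z)U(-z)=\tfrac14a^2z^2+O(|z|^3).$$
For small $z\neq0$ we have $Q\ne0$, and either local branch of $\lambda$ satisfies
$$(\partial_z\lambda)^2=\frac{(\partial_zQ)^2}{4Q}\longrightarrow\frac{a^2}4\notin(-\infty,0]\qquad\text{as }z\to0 .$$
So we can fix a small $z_0\ne0$ and a branch of $\lambda$ near it such that
$$\lambda(z_0)\ne0,\qquad \operatorname{Re}\partial_z\lambda(z_0)=-2b<0.$$
Translate the coordinate so that $z_0=0$.

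**The phase.** Replace $\bar z$ by an independent variable $w$ in the Taylor series of $A$ and $\lambda$. They become holomorphic near $0\in\mathbb C^2$, and
$$\lambda(z,w)=\lambda_0+\lambda_1z+\lambda_2w+O(|z|^2+|w|^2),\qquad \lambda_0\ne0,\quad\operatorname{Re}\lambda_1=-2b.$$
Define
$$\phi(z,w)=\int_0^w\lambda(z,s)\,ds-\bar\lambda_0z-\tfrac12\bar\lambda_2z^2 .$$
Then $\partial_w\phi=\lambda$ and
$$\operatorname{Re}\phi(z,\bar z)=-2b|z|^2+O(|z|^3).\tag{3}$$

**The amplitude.** Since $A_{12}A_{21}=\lambda^2\neq0$, the holomorphic matrix
$$P=\begin{pmatrix}A_{12}&A_{12}\\ \lambda&-\lambda\end{pmatrix}$$
is invertible near $0$, and $P^{-1}AP=\operatorname{diag}(\lambda,-\lambda)$. The substitution $u=e^{\alpha\phi}Py$ turns $\partial_wu=\alpha Au$ into
$$\partial_wy=\begin{pmatrix}0&0\\0&-2\alpha\lambda\end{pmatrix}y+By,\qquad B=-P^{-1}\partial_wP.\tag{4}$$
The matrix $B$ does not depend on $\alpha$. Choose $\varepsilon>0$ so small that $\lambda,\phi,P^{\pm1}$ are holomorphic near the closed bidisc $\Delta=\{|z|,|w|\le\varepsilon\}$, and
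$$\varepsilon\|B\|\le\tfrac18,\qquad|\arg(\lambda/\lambda_0)|\le\tfrac\pi4\qquad\text{on }\Delta .$$

Put $w_0=-\varepsilon\bar\lambda_0/|\lambda_0|$, and solve (4) with $y(z,w_0)=\mathbf e$. This is a linear ODE with holomorphic coefficients and a holomorphic parameter $z$. Its solution is therefore holomorphic on all of $\Delta$.

Fix $|z|,|w|\le\varepsilon/2$. The number $\lambda_0(w-w_0)=\varepsilon|\lambda_0|+\lambda_0w$ has argument in $[-\pi/6,\pi/6]$. Hence $\operatorname{Re}\big((w-w_0)\lambda\big)\ge0$ for every value that $\lambda$ takes on $\Delta$. Along the segment $t\mapsto(z,w_0+t(w-w_0))$, $0\le t\le1$, equation (4) gives
$$\frac12\frac{d}{dt}|y|^2=-2\alpha\operatorname{Re}\big((w-w_0)\lambda\big)|y_2|^2+\operatorname{Re}\big\langle(w-w_0)By,y\big\rangle\le\frac14|y|^2 .$$
By Gronwall's inequality, $|y|\le e^{1/4}<2$ on the segment. The first row of (4) does not contain $\alpha$, so $|dy_1/dt|\le\frac14|y|\le\frac12$. Since $y_1=1$ at $t=0$, we conclude that
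$$\tfrac12\le|y(z,w)|\le2\qquad\text{for all }\alpha>0.\tag{5}$$

The function $u(z)=(e^{\alpha\phi}Py)(z,\bar z)$ solves $\partial_{\bar z}u=\alpha Au$. By (3) and (5), it satisfies (2) on a small disc independent of $\alpha$. ∎

*Proof of Theorem C.* Keep the coordinate centred at $z_0$, and write $\Omega_r=\{|z|<r\}$. Fix $r<\rho/3$ so small that $\Omega_{3r}$ embeds in $\mathbb T$. Choose $\chi\in C_c^\infty(\Omega_{3r})$ equal to $1$ on $\Omega_{2r}$. With $u$ from Lemma 2, consider the functions
$$v=\chi\,e_k\,h\,u,\qquad h\in\mathbb C[z],\quad\deg h\le j .$$
They form a $(j+1)$-dimensional subspace of $C^\infty(\mathbb T;\mathbb C^2)$.

Since $h$ is holomorphic, $(D(\alpha)-k)v=(D_0\chi)\,e_khu$. This is supported in $|z|\ge2r$. Using (2) and $|e_k|=1$, we get
$$\|(D(\alpha)-k)v\|\le C'e^{-4br^2\alpha}\|h\|_{L^2(\Omega_{3r})},\qquad \|v\|\ge C^{-1}e^{-3br^2\alpha}\|h\|_{L^2(\Omega_r)},$$
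with constants independent of $j$, $k$ and $\alpha$. The monomials $z^m$ are orthogonal on every disc centred at $0$, so
$$\|h\|_{L^2(\Omega_{3r})}\le3^{j+1}\|h\|_{L^2(\Omega_r)}.$$
The min–max principle now gives
$$E_j(k,\alpha)\le\max_{h\ne0}\frac{\|(D(\alpha)-k)v\|}{\|v\|}\le CC'\,3^{j+1}e^{-br^2\alpha}.\qquad∎$$

## 6. Proof of Theorem D

Fix $k\notin\Gamma^*$. Let $x$ run over $\Gamma^*-k$, and let $q,q'$ run over $\{i,i\omega,i\omega^2\}\subset\Gamma^*$. Then $U_{\rm BM}=-i\sum_qq\,e_q$. Since $\sum_x|x|^{-4}<\infty$, the operator $T_k^4$ is trace class. By Lidskii's theorem, $\sum_{\alpha\in\mathcal A}\alpha^{-4}=\operatorname{tr}T_k^4$.

The two diagonal blocks of $T_k^4$ have equal traces. In the Fourier basis, the trace of the first is a sum over closed walks with steps $-q_1,q_2,-q_3,q_4$. Such a walk closes exactly when $\{q_1,q_3\}=\{q_2,q_4\}$ as multisets. Separate the cases $q_1=q_2$ and $q_1\ne q_2$, and shift $x$ by $q_1$ in the second. This gives
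$$\operatorname{tr}T_k^4=2\sum_x\frac1{x^2}\Bigg(\sum_{q,q'}\frac{q^2q'^2}{(x-q)(x-q')}+\sum_{q\ne q'}\frac{q^2q'^2}{(x+q)(x+q')}\Bigg).$$
In each inner sum, the terms with $q\ne q'$ cancel: over a common denominator, their numerator is $-2\sum_qq^{-2}(x\mp q)=0$. Partial fractions and $\sum_qq^2=0$ then give
$$\operatorname{tr}T_k^4=2\sum_x\sum_q\frac{q^4}{x^2(x-q)^2}=2\sum_x\sum_q\big(F_q(x)-F_q(x-q)\big),\qquad F_q(x)=\frac{2q}x-\frac{q^2}{x^2}.$$

Take a radial $\psi\in C_c^\infty(\mathbb C)$ equal to $1$ near $0$. By dominated convergence, we may insert the factor $\psi(\delta x)$ and let $\delta\to0$. After summation by parts, the contribution of each $q$ is
$$\sum_x\big(\psi(\delta x)-\psi(\delta x+\delta q)\big)F_q(x).$$
Up to $O(\delta)$, this is a Riemann sum over a fixed annulus in the variable $\zeta=\delta x$. The lattice $\Gamma^*$ has covolume $1/(2\sqrt3)$. With $dm$ denoting Lebesgue measure, the limit is therefore
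$$-2\sqrt3\int_{\mathbb C}\big(q\,\partial_\zeta\psi+\bar q\,\partial_{\bar\zeta}\psi\big)\frac{2q}\zeta\,dm(\zeta)=4\sqrt3\,\pi .$$
Here we used $\int\zeta^{-1}\partial_\zeta\psi\,dm=0$ and $\int\zeta^{-1}\partial_{\bar\zeta}\psi\,dm=-\pi$, both immediate in polar coordinates. Hence $\operatorname{tr}T_k^4=2\cdot3\cdot4\sqrt3\,\pi=72\pi/\sqrt3$. ∎
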